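\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ld}{\lambda}

\title{Irreducible components of Springer fibers of classical type via folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Springer fiber of an orthogonal or symplectic group is the fixed locus of an involution on a Springer fiber of type A. We prove that, for every Jordan type, its irreducible components modulo the centralizer are in bijection with the type A components preserved by the involution. The bijection takes fixed points in a smooth open subset of each component, and this subset is defined by explicit kernel relations. The same construction produces all Lagrangian components in the fixed-point subvarieties of Henderson--Licata, and in those given by Li's symplectic involutions of bipartite quivers. As an application, we obtain a unitriangular comparison, modulo $2$, between the Springer representations of type A and of classical type in their bases of components.
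\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview}
Let $e$ be a nilpotent endomorphism of $\CC^N$ of Jordan type $\ld$. Spaltenstein \cite{Spa76} labeled the irreducible components of the Springer fiber $\cB_e$ by standard tableaux of shape $\ld$. By Maffei's theorem \cite{Maf05}, $\cB_e$ is also the Lagrangian subvariety of a Nakajima quiver variety. Suppose that $e$ lies in the Lie algebra of $G=\mathrm{O}_N$ or $\mathrm{Sp}_N$. Taking orthogonal complements then defines an involution $\sigma$ of $\cB_e$, whose fixed locus is the Springer fiber $\cB_e^G$ of $G$. Henderson--Licata \cite{HL14} and Li \cite{Li19} studied fixed loci of this kind in general quiver varieties.

When $\ld$ has two rows, the components of $\cB_e$ were described by Fung \cite{Fun03} and Stroppel--Webster \cite{SW12}. Im--Lai--Wilbert \cite{ILW20a} rewrote this description as kernel relations on quiver representations. Passing to fixed points led them to the components of two-row Springer fibers of classical type \cite{ILW19, ILW20b}. They ask in \cite[\S1.1]{ILW20a} whether such relations exist beyond two rows.

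For a general Jordan type, the components of $\cB_e$ are singular, and the passage to fixed points is not straightforward. A priori, a $\sigma$-stable component could have fixed points only in its singular locus, and a component of $\cB_e^G$ could lie only on components that $\sigma$ moves. Moreover, already for $\ld=(3,3)$, the fixed locus of one stable component contains that of another (Example~\ref{ex:33}).

Our main result (Theorem~\ref{thm:main}) carries out the passage for all Jordan types and all classical groups. Let $W_j=\sum_{a-b=j}\operatorname{Im}e^a\cap\ker e^{b+1}$ be the weight filtration of $e$. To a sequence of integers $u=(u_1,\ldots,u_N)$ we attach the relations
\begin{equation}\label{eq:rel}
\dim (F_i\cap W_j)=r_{ij}(u):=\#\{k\le i\mid u_k\ge j\}\qquad\text{for all }i,j
\end{equation}
on a flag $F_\bullet$. On the quiver side, they prescribe the dimensions of the kernels of certain matrices of paths (see \eqref{eq:ker}). Let $\cB_u\subset\cB_e$ be their solution set. For an explicit class of sequences, which we call balanced $\ld$-words, there are bijections
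\[
\begin{aligned}
\{\text{balanced $\ld$-words}\}&\longrightarrow \operatorname{Irr}(\cB_e), & u&\longmapsto\overline{\cB_u},\\
\{\text{balanced $\ld$-words with }u_{N+1-i}=-u_i\}&\longrightarrow \operatorname{Irr}(\cB^G_e)/G_e, & u&\longmapsto\overline{\cB_u^\sigma},
\end{aligned}
\]
where $G_e$ is the centralizer of $e$. Thus the same relations serve in types A, B, C and D. Each $\sigma$-stable component folds onto exactly one $G_e$-orbit of components, is smooth at their generic points, and every orbit arises exactly once.

We deduce this from a folding theorem for conical symplectic resolutions (Theorem~\ref{thm:fold}). That theorem also covers partial flags (Theorem~\ref{thm:orbit}) and fixed-point subvarieties of quiver varieties beyond type A (Theorem~\ref{thm:quiver}). Finally, folding is the leading term of an injective map on top homology modulo $2$, which respects intersection forms and Springer actions (Theorems~\ref{thm:Br} and~\ref{thm:Spr}).

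Let us indicate the closest earlier work. The components of $\cB_e^G$ were parametrized inductively by Spaltenstein \cite{Spa82} and van Leeuwen \cite{vL89}, in terms of classes of signed domino tableaux. The orbits of $G_e$ were matched with domino tableaux by McGovern \cite{McG99} and Pietraho \cite{Pie04}; see also \cite{Hoa24}. So the two sides of the second bijection were known to have the same size. What we add is the geometric relation between the components. The strata $\cB_u$ and the argument of Lemma~\ref{lem:DLP} are due to De Concini--Lusztig--Procesi \cite{DLP88}, and the first bijection also follows from their dimension formula. Contracting actions of weight one were used to study Lagrangian fibers by Nakajima \cite{Na94} and, in classical type, by Li \cite{Li20}. The map of Section~\ref{sec:Br} is modeled on Treumann's Smith operator \cite{Tre19} and on the Lagrangian residues of Maulik--Okounkov \cite{MO19}.

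Unlike the two-row relations, the relations \eqref{eq:rel} define only a dense open subset of a component. We do not obtain equations for an individual closure, although Corollary~\ref{cor:closed} gives equations for certain unions. In this respect our answer to the question in \cite{ILW20a} is partial.

\subsection{Organization}
In Section~\ref{sec:core} we stratify the central fiber of a conical symplectic resolution. Section~\ref{sec:fold} contains the folding theorem and its application to quiver varieties. In Section~\ref{sec:exp} we treat Springer fibers of classical type and write down the relations. Section~\ref{sec:appl} contains the applications. All varieties are complex.

\section{Conical symplectic resolutions}\label{sec:core}

\subsection{The strata $L_Z$}
Let $X$ be a connected smooth variety of dimension $2n$ with an algebraic symplectic form $\omega$. Assume that $\pi:X\to Y=\operatorname{Spec}\CC[X]$ is projective and birational. Assume also that we are given a $\CC^*$-action $\tau$ on $X$ and a point $o\in Y$ with
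\begin{equation}\label{eq:conical}
\tau(t)^*\omega=t^2\omega,\qquad \lim_{t\to0}\tau(t)y=o\quad\text{for all }y\in Y.
\end{equation}
We call such an $X$ a \emph{conical symplectic resolution}. Its \emph{core} $L=\pi^{-1}(o)$ is the set of points $x$ for which $\lim_{t\to\infty}\tau(t)x$ exists. The fixed locus $X^\tau\subset L$ is smooth and projective.

For a connected component $Z$ of $X^\tau$, set
\[
L_Z=\{x\in X\mid \lim_{t\to\infty}\tau(t)x\in Z\},\qquad K_Z=\overline{L_Z}.
\]
For $x\in Z$, let $T_j\subset T_xX$ be the subspace on which $\tau(t)$ acts by $t^j$. Its dimension depends only on $Z$.

\begin{defn}
The component $Z$ is \emph{balanced} if $T_1=0$. An irreducible component of $L$ is \emph{Lagrangian} if it has dimension $n$.
\end{defn}

\begin{lemma}\label{lem:BB}
The core is the disjoint union of the $L_Z$. Each $L_Z$ is smooth, locally closed, and an affine space bundle over $Z$. There is a total order on the components of $X^\tau$ such that $K_Z\subset\bigcup_{Z_1\le Z}L_{Z_1}$. The assignment $Z\mapsto K_Z$ is a bijection from the balanced components of $X^\tau$ to the Lagrangian components of $L$.
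\end{lemma}

\begin{proof}
Apply the Bia{\l}ynicki-Birula decomposition \cite{BB73, BB76} to a smooth equivariant projective compactification of $X$. The boundary is closed and $\tau$-stable, so the stratum attached to $Z$ lies in $X$. This gives the first three assertions, together with $T_xL_Z=\bigoplus_{j\le0}T_j$ for $x\in Z$. By \eqref{eq:conical}, the form $\omega$ pairs $T_j$ perfectly with $T_{2-j}$. Hence
\[
\dim L_Z=n-\tfrac12\dim T_1,
\]
and the last assertion follows.
\end{proof}

The proof uses only \eqref{eq:conical} and the projectivity of $\pi$. It therefore applies to any connected, closed, $\tau$-stable, smooth symplectic subvariety of $X$.

\subsection{Fixed points on $Z$}
We use a theorem of Kaledin \cite[2.12]{Kal06}: a fiber of a projective symplectic resolution has no odd rational cohomology, and its cohomology in degree $2p$ is of Hodge type $(p,p)$.

\begin{lemma}\label{lem:Lef}
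Every automorphism of a connected component $Z$ of $X^\tau$ has a fixed point.
\end{lemma}

\begin{proof}
Let $d_Z=\dim L_Z-\dim Z$. By Lemma~\ref{lem:BB}, the coefficient in bidegree $(p,q)$ of the Hodge--Deligne polynomial of $L$ is
\[
(-1)^{p+q}\sum_Z h^{p-d_Z,\,q-d_Z}(Z).
\]
By Kaledin's theorem, it vanishes for $p\ne q$. Thus $H^i(Z,\mathcal O_Z)=0$ for $i>0$. Every automorphism of $Z$ then has holomorphic Lefschetz number $1$, and so it has a fixed point.
\end{proof}

\section{Folding Lagrangian components}\label{sec:fold}

\subsection{The fold $K^\flat$}
Let $\sigma$ be an automorphism of $X$ of finite order which preserves $\omega$ and commutes with $\tau$. Then $\sigma(L_Z)=L_{\sigma(Z)}$. The fixed locus $X^\sigma$ is smooth and symplectic. We denote its connected components by $X_c$, and we set $2n_c=\dim X_c$ and $L_c=L\cap X_c$. An irreducible component of $L_c$ of dimension $n_c$ is called a Lagrangian component of $L^\sigma$.

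\begin{defn}
The \emph{fold} of a $\sigma$-stable Lagrangian component $K=K_Z$ is $K^\flat=\overline{(L_Z)^\sigma}$.
\end{defn}

We will consider the following two conditions.
\begin{enumerate}
\item[(F1)] $\tau(-1)=\id$.
\item[(F2)] $\sigma^2=\id$, and there is a $\CC^*$-action $\eta$ on $X$, commuting with $\tau$, such that
\[
\eta(-1)=\tau(-1),\qquad \eta(t)|_{X^\tau}=\id,\qquad \sigma\eta(t)\sigma=\eta(t)^{-1}.
\]
\end{enumerate}

\begin{thm}[Folding theorem]\label{thm:fold}\
\begin{enumerate}
\item[(a)] For every $\sigma$-stable Lagrangian component $K$ of $L$, the fold $K^\flat$ is a nonempty union of Lagrangian components of $L^\sigma$, and $K$ is smooth at their generic points. The folds of distinct components have no irreducible component in common.
\item[(b)] If (F1) or (F2) holds, then every Lagrangian component of $L^\sigma$ belongs to a fold.
\end{enumerate}
\end{thm}

\begin{proof}
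The connected components of $(X^\sigma)^\tau$ are the connected components $Z'$ of the varieties $Z^\sigma$, where $\sigma(Z)=Z$. Let $L'_{Z'}$ be the stratum of $L^\sigma$ attached to $Z'$. Then
\begin{equation}\label{eq:strata}
(L_Z)^\sigma=\bigsqcup_{Z'\subset Z^\sigma}L'_{Z'}.
\end{equation}
At a point $x\in Z'$, the weight one part of $T_x(X^\sigma)$ is $T_1^\sigma$. By Lemma~\ref{lem:BB} applied to each $X_c$, the Lagrangian components of $L^\sigma$ are the closures of those $L'_{Z'}$ for which $T_1^\sigma=0$, and these closures are distinct.

Let $K_Z$ be Lagrangian and $\sigma$-stable. Then $\sigma(Z)=Z$, and $Z^\sigma\neq\varnothing$ by Lemma~\ref{lem:Lef}. Since $T_1=0$, the closure of each stratum in \eqref{eq:strata} is a Lagrangian component. These strata lie in $L_Z$, which is smooth and open in $K_Z$. Since $Z'$ determines $Z$, part (a) follows.

For part (b), we must show that $T_1^\sigma=0$ implies $T_1=0$ at any $x\in Z^\sigma$. Note that $\tau(-1)$ acts on $T_1$ by $-1$. Under (F1), this forces $T_1=0$. Under (F2), the action $\eta$ fixes $x$ and preserves $T_1$. Its weights on $T_1$ are odd, because $\eta(-1)=\tau(-1)$. Hence $T_1=T_1^+\oplus T_1^-$, where $\eta$ has positive weights on $T_1^+$ and negative weights on $T_1^-$. The involution $\sigma$ inverts $\eta$, so it exchanges the two summands. Therefore
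\[
\dim T_1=2\dim T_1^\sigma,
\]
which proves (b).
\end{proof}

\begin{rmk}
Part (b) needs a hypothesis, as the example $X=\CC^2$, $\sigma=-1$ shows. Condition (F1) holds for the Slodowy variety of an even nilpotent element in any simple Lie algebra. So the theorem also applies to the foldings $E_6\supset F_4$ and $D_4\supset G_2$, for elements that are even in the larger algebra.
\end{rmk}

\subsection{Fixed-point subvarieties of quiver varieties}
Let $Q$ be a connected quiver without loops. Let $M=M(d,v)$ be a nonempty Nakajima quiver variety with generic stability parameter and zero complex parameter \cite{Na94}. Its points are $\GL(V)$-orbits of stable solutions $(B,\Gamma,\Delta)$ of the moment map equations. Here $B$ consists of the maps along the arrows of the double quiver, while $\Gamma_i:D_i\to V_i$ and $\Delta_i:V_i\to D_i$. The dilation, which multiplies all maps by $t$, makes $M$ a conical symplectic resolution. Its core $L$ is the usual Lagrangian subvariety. The coordinate ring of the affine quiver variety is generated by the traces of cycles in $B$ and the entries of the maps $\Delta_jB\cdots B\,\Gamma_i$ \cite[Theorem~1.3]{Lu98}.

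Henderson--Licata consider automorphisms induced by an \emph{admissible} diagram automorphism, that is, one for which no edge joins two vertices in the same orbit. Li considers compositions of diagram automorphisms, reflection functors and transposes with respect to bilinear forms \cite[\S\S3--4]{Li19}.

\begin{thm}[Folding for quiver varieties]\label{thm:quiver}
Let $\sigma$ be a symplectic automorphism of $M$ of one of the following kinds:
\begin{enumerate}
\item[(i)] $\sigma$ has finite order and is induced by an admissible diagram automorphism;
\item[(ii)] $Q$ is bipartite, and $\sigma$ is an involution composed of diagram automorphisms, reflection functors, transposes and elements of $\GL(D)$.
\end{enumerate}
Then (F1) or (F2) holds for a suitable $\tau$ with core $L$. Hence every Lagrangian component of $L^\sigma$ belongs to the fold of exactly one $\sigma$-stable component of $L$, and every $\sigma$-stable component occurs.
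\end{thm}

\begin{proof}
In case (i), order the orbits of vertices and orient each edge from the smaller orbit to the larger one. This orientation is invariant and acyclic. Let $\tau(t)$ multiply $\Delta$ and the maps along the reversed arrows by $t^2$. All the generators above have positive weight, so \eqref{eq:conical} holds. This action commutes with $\sigma$ and satisfies (F1).

In case (ii), let $\tau$ be the dilation. Fix a coloring $p(i)\in\{0,1\}$ of the vertices in which neighbors have different colors. Let $\eta(t)\in\GL(D)$ act on $D_i$ by $t^{p(i)}$. The element of $\GL(V)$ acting on $V_i$ by $-(-1)^{p(i)}$ takes $(-B,-\Gamma,-\Delta)$ to $\eta(-1)(B,\Gamma,\Delta)$. Thus $\eta(-1)=\tau(-1)$ on $M$.

Since $\GL(V)$ acts freely on the stable locus, a point of $M^\tau$ carries a grading $V_i=\bigoplus_mV_i(m)$ with the following properties: $B$ raises $m$ by one, $\Gamma_i$ has image in $V_i(1)$, and $\Delta_i$ vanishes on $V_i(m)$ for $m\ne-1$. For $\epsilon\in\{0,1\}$, let $V^\epsilon$ be the sum of the $V_i(m)$ with $p(i)+m+1\equiv\epsilon\pmod 2$. The representation is then a direct sum, in which $V^\epsilon$ is framed by the $D_i$ with $p(i)=\epsilon$. Multiplying $V^1$ by a scalar undoes $\eta(t)$, and so $\eta$ acts trivially on $M^\tau$.

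Each factor of $\sigma$ commutes with the dilation, since the defining relations of reflection functors are homogeneous and the other factors are linear. Reflection functors and elements of $\GL(D)$ commute with $\eta$, and transposes invert it. A diagram automorphism preserves or exchanges the colors. In the latter case it inverts $\eta$, because the scalars in $\GL(D)$ act trivially on $M$. Therefore $\sigma\eta\sigma=\eta^{\pm1}$.

If the sign is negative, then (F2) holds. If it is positive, replace $\tau$ by $\tau\eta$. This action commutes with $\sigma$, scales $\omega$ by $t^2$, and satisfies (F1). It is still contracting, since each generator has $\tau$-weight at least $2$ and $\eta$-weight at least $-1$.

In both cases all components of $L$ are Lagrangian, as one sees from Lemma~\ref{lem:BB} and the action attached to any acyclic orientation. Theorem~\ref{thm:fold} gives the last assertion.
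\end{proof}

Case (ii) includes all quivers of types A, D and E, with arbitrary dimension vectors.

\section{Explicit descriptions for Springer fibers of classical type}\label{sec:exp}

\subsection{Slodowy varieties and the involution $\sigma$}
Let $U=\CC^N$, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fgl=\fgl(U)$, with $e$ of Jordan type $\ld$. Let $U_j$ be the $j$-eigenspace of $h$, and let $\gamma(t)$ act on $U_j$ by $t^j$. Fix a Jordan basis $\{t_{a,b}\mid 1\le b\le\ld_a\}$ with $e\,t_{a,b}=t_{a,b-1}$, $t_{a,0}=0$ and $t_{a,b}\in U_{\ld_a+1-2b}$. Using this basis one sees that
\[
W_j:=\bigoplus_{k\ge j}U_k=\sum_{a,b\ge0,\ a-b=j}\operatorname{Im}e^a\cap\ker e^{b+1}.
\]

Fix a composition $(m_1,\ldots,m_r)$ of $N$, and consider flags $F_\bullet$ with $\dim F_i/F_{i-1}=m_i$. Let $\fgl^f$ be the centralizer of $f$. The Slodowy variety
\[
X=\{(x,F_\bullet)\mid x\in e+\fgl^f,\ xF_i\subset F_{i-1}\text{ for all }i\}
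\]
is a smooth symplectic subvariety of the cotangent bundle of the flag variety. We assume that it is nonempty. It is a quiver variety of type A \cite{Maf05}, and a conical symplectic resolution for the action
\[
\tau(t)(x,F_\bullet)=\big(t^2\gamma(t)^{-1}x\gamma(t),\ \gamma(t)^{-1}F_\bullet\big).
\]
The core $L$ is the fiber over $x=e$, and $X^\tau$ consists of the graded flags in $L$. The limit of $F_\bullet\in L$ as $t\to\infty$ is its associated graded flag with respect to $W_\bullet$. For complete flags we have $L=\cB_e$.

Suppose now that $U$ has a nondegenerate symmetric or alternating form with full isometry group $G$, and that $e\in\fg=\operatorname{Lie}G$. We then choose the triple in $\fg$ and assume that $m_i=m_{r+1-i}$. Define
\[
\sigma(x,F_\bullet)=(-x^*,F_\bullet^\perp),\qquad (F^\perp_\bullet)_i=(F_{r-i})^\perp,
\]
where $x^*$ is the adjoint of $x$. This is the restriction of the cotangent lift of $F_\bullet\mapsto F_\bullet^\perp$, so it is a symplectic involution. It commutes with $\tau$ because $\gamma(t)\in G$. Its fixed locus is the corresponding Slodowy variety of $G$, and $L^\sigma$ consists of the isotropic flags in $L$. For complete flags we have $L^\sigma=\cB_e^G$. As in \cite{ILW20b}, this is two copies of the usual Springer fiber when $G$ is even orthogonal.

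\begin{lemma}\label{lem:F2}
The involution $\sigma$ satisfies (F2).
\end{lemma}

\begin{proof}
Let $\eta(t)\in\GL(U)$ act on $U_j$ by $t$ for odd $j$ and by $1$ for even $j$. It centralizes the triple, so it acts on $X$ and commutes with $\tau$. It fixes all graded flags, and $\eta(-1)=\gamma(-1)$ acts as $\tau(-1)$. The odd and even parts of $U$ are orthogonal, so $\eta(t)^*=\eta(t)$. Since conjugation by $\sigma$ sends $g$ to $(g^*)^{-1}$, it inverts $\eta$.
\end{proof}

\subsection{Orbits of the centralizer}
The \emph{type} of a graded flag is the array of numbers $\dim(F_i\cap U_j)$. Let $Z$ be the set of graded flags of a given type in $L$, and assume that it is nonempty. It is open and closed in $X^\tau$.

\begin{lemma}[{cf.\ \cite{DLP88}}]\label{lem:DLP}
The variety $Z$ is connected. If $\sigma(Z)=Z$, then the centralizer of $(e,h,f)$ in $G$ acts transitively on the connected components of $Z^\sigma$.
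\end{lemma}

\begin{proof}
Let $(H,S)$ be either $(\GL(U),Z)$ or $(G,Z^\sigma)$. In the second case $S$ is nonempty, by the first case and Lemma~\ref{lem:Lef}. Let $H_0\subset H$ be the centralizer of $h$, and let $C\subset H_0$ be the centralizer of $e$. Then $C$ is the centralizer of the triple.

The group $H_0$ acts transitively on the graded flags of the given type, taken to be isotropic if $H=G$. Indeed, an isotropic graded flag amounts to a flag in each $U_j$ with $j>0$ and an isotropic flag in $U_0$, and Witt's theorem applies to the latter.

Let $\mathfrak h_k$ be the $k$-eigenspace of $\operatorname{ad}h$ on $\operatorname{Lie}H$. The orbit $\Omega=H_0\cdot e$ is open in $\mathfrak h_2$, because $[\mathfrak h_0,e]=\mathfrak h_2$. Fix $F_\bullet\in S$, and set
\[
\mathfrak u=\{x\in\mathfrak h_2\mid xF_i\subset F_{i-1}\text{ for all }i\},\qquad I=\{g\in H_0\mid g^{-1}eg\in\mathfrak u\}.
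\]
The map $g\mapsto g^{-1}eg$ makes $I$ a principal $C$-bundle over $\mathfrak u\cap\Omega$. The base is open in a vector space, so $C$ acts transitively on the irreducible components of $I$. The map $g\mapsto gF_\bullet$ is a $C$-equivariant surjection $I\to S$, and so the same holds for $S$. For $H=\GL(U)$, the group $C$ is a product of general linear groups and hence is connected.
\end{proof}

\begin{thm}[Folding for Spaltenstein varieties]\label{thm:orbit}
The map $K\mapsto\operatorname{Irr}(K^\flat)$ is a bijection from the $\sigma$-stable Lagrangian components of $L$ to the $G_e$-orbits of Lagrangian components of $L^\sigma$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:fold} and Lemma~\ref{lem:F2}, the sets $\operatorname{Irr}(K^\flat)$ are nonempty and partition the Lagrangian components of $L^\sigma$. The centralizer $C\subset G$ of the triple commutes with $\tau$ and $\sigma$. By \eqref{eq:strata} and Lemma~\ref{lem:DLP}, each of these sets is a single $C$-orbit. Finally, $G_e$ is the semidirect product of $C$ and a connected unipotent group, so the two groups have the same orbits on components.
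\end{proof}

\subsection{Words and kernel relations}
From now on all flags are complete. Every flag satisfies \eqref{eq:rel} for a unique sequence $u$, which we call its \emph{word}. Recall that $\cB_u$ is the set of flags in $\cB_e$ with word $u$.

\begin{defn}
A \emph{$\ld$-word} is a sequence of integers that can be obtained by shuffling the sequences $(\ld_a-1,\ld_a-3,\ldots,1-\ld_a)$, one for each part of $\ld$. It is \emph{balanced} if
\begin{equation}\label{eq:bal}
\#\{i<k\mid u_k=u_i-1\}=\#\{i<k\mid u_k=u_i+1\}.
\end{equation}
It is \emph{antisymmetric} if $u_{N+1-i}=-u_i$ for all $i$.
\end{defn}

\begin{thm}[Irreducible components for all classical types]\label{thm:main}
Let $e$ have an arbitrary Jordan type $\ld$.
\begin{enumerate}
\item[(a)] The map $u\mapsto K_u:=\overline{\cB_u}$ is a bijection from the balanced $\ld$-words to $\operatorname{Irr}(\cB_e)$.
\item[(b)] Let $e\in\fg$, and let $u$ be an antisymmetric balanced $\ld$-word. The isotropic flags in $\cB_u$ form a nonempty smooth variety, which lies in the smooth locus of $K_u$. Its closure $K_u^\flat$ is the union of one $G_e$-orbit of irreducible components of $\cB_e^G$. Every orbit arises in this way from exactly one $u$.
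\item[(c)] Let $e\in\fg$. A balanced $\ld$-word $u$ is antisymmetric if and only if the standard tableau labeling $K_u$ is fixed by evacuation.
\end{enumerate}
\end{thm}

\begin{proof}
A flag has the same word as its associated graded flag, and the word of a graded flag is equivalent to its type. Let $Z_u$ be the set of graded flags in $\cB_u$. By Lemma~\ref{lem:DLP}, the nonempty $Z_u$ are the connected components of $X^\tau$, and $L_{Z_u}=\cB_u$.

The torus generated by $\gamma$ and the scalings of the individual Jordan blocks acts on the projective variety $Z_u$. It acts on the vectors $t_{a,b}$ by distinct characters. So $Z_u$ is nonempty exactly when it contains a coordinate flag. A coordinate flag lies in $\cB_e$ when it lists $t_{a,1},\ldots,t_{a,\ld_a}$ in this order for each $a$. Hence $Z_u\ne\varnothing$ if and only if $u$ is a $\ld$-word.

Next we compute $T_1$ at a flag in $Z_u$. Let $\mathfrak b$ be its stabilizer in $\fgl$, with nilradical $\fn$. The moment map of the cotangent bundle is transverse to the slice $e+\fgl^f$. So we have an equality of virtual $\tau$-modules
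\[
TX=\fgl/\mathfrak b+\fn-\fgl+\fgl^f .
\]
On the part of $\operatorname{ad}h$-degree $k$, the element $\tau(t)$ acts by $t^{-k}$ in the first term and by $t^{2-k}$ in the other three. We have $(\fgl/\mathfrak b)_{-1}\cong\fn_1^*$ and $(\fgl^f)_1=0$. Counting matrix units in a homogeneous basis adapted to the flag, we get
\[
\dim T_1=2\dim\fn_1-\dim\fgl_1=\#\{i<k\mid u_k=u_i-1\}-\#\{i<k\mid u_k=u_i+1\}.
\]
Thus $Z_u$ is balanced if and only if $u$ is.

A Springer fiber is equidimensional, of half the dimension of its Slodowy variety \cite{Spa82}. So all components of $\cB_e$ and $\cB_e^G$ are Lagrangian, and (a) follows from Lemma~\ref{lem:BB}. The form pairs $U_j$ with $U_{-j}$, so $\sigma$ sends $Z_u$ to $Z_{(-u_N,\ldots,-u_1)}$. Therefore $K_u$ is $\sigma$-stable if and only if $u$ is antisymmetric. Now (b) follows from Theorem~\ref{thm:orbit} and the smoothness of $\cB_u$.

The component labeled by a tableau $T$ is the closure of the set of flags for which the Jordan types of $e$ on the $F_i$ give $T$. Since $F_i$ is dual to $U/F_i^\perp$, the involution $\sigma$ sends this set to the set of flags for which the Jordan types on the $U/F_{N-i}$ give $T$. By \cite[Theorem~3.3]{vL00}, the closure of the latter set is the component labeled by the evacuation of $T$. This proves (c).
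\end{proof}

We translate the relations to the quiver side in the notation of \cite[\S4.3]{ILW20a}. There $t_a\in D_{\ld_a}$ is the framing vector of the $a$th row, and $A_{b\to i}:V_b\to V_i$ and $\Gamma_{\ld_a\to b}:D_{\ld_a}\to V_b$ are the compositions along the shortest paths. It is shown there that, for a stable representation with $\Delta=0$, the space $F_i$ is the kernel of the map
\[
\langle t_{a,b}\mid b\le i\rangle\to V_i,\qquad t_{a,b}\mapsto A_{b\to i}\Gamma_{\ld_a\to b}(t_a).
\]
Hence \eqref{eq:rel} is the family of kernel relations
\begin{equation}\label{eq:ker}
\dim\ker\Big(A_{b\to i}\Gamma_{\ld_a\to b}(t_a)\Big)_{b\le i,\ \ld_a+1-2b\ge j}=r_{ij}(u)\qquad\text{for all }i,j,
\end{equation}
where the columns of the matrix are indexed by the indicated boxes $(a,b)$ of $\ld$.

\subsection{Examples}
We write $\bar k$ for $-k$.

\begin{ex}
Let $G=\mathrm{O}_7$ and $\ld=(3,2,2)$. We shuffle $(2,0,\bar2)$ with two copies of $(1,\bar1)$. Six of the resulting words are antisymmetric, and three of these satisfy \eqref{eq:bal}:
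\[
(1,1,2,0,\bar2,\bar1,\bar1),\qquad (1,2,\bar1,0,1,\bar2,\bar1),\qquad (1,\bar1,2,0,\bar2,1,\bar1).
\]
So $G_e$ has three orbits on $\operatorname{Irr}(\cB_e^G)$. For the first word, the relations on an isotropic flag say that $F_3=\ker e$ and $F_2\cap\operatorname{Im}e^2=0$.
\end{ex}

\begin{ex}\label{ex:33}
Let $G=\mathrm{Sp}_6$ and $\ld=(3,3)$. Three of the five $\ld$-words are antisymmetric:
\[
u=(2,2,0,0,\bar2,\bar2),\qquad u'=(2,0,2,\bar2,0,\bar2),\qquad u''=(2,0,\bar2,2,0,\bar2).
\]
In terms of the cup relations of \cite{SW12},
\[
K_u=\{F_2=\ker e,\ F_4=\ker e^2\},\qquad K_{u''}=\{F_4=e^{-1}F_2,\ F_5=e^{-2}F_1\}.
\]
The form $\langle\,\cdot\,,e^2\,\cdot\,\rangle$ is alternating, so $F_1^\perp=e^{-2}F_1$ for every line $F_1\subset\ker e$. It follows that $K_u^\sigma\subset K_{u''}$. Thus the full fixed locus of $K_{u''}$ contains components from two different orbits, while its fold contains only one.
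\end{ex}

\section{Applications}\label{sec:appl}

\subsection{Closed relations}
Write $u'\preceq u$ if $r_{ij}(u')\ge r_{ij}(u)$ for all $i,j$.

\begin{cor}\label{cor:closed}
Assume that all parts of $\ld$ have the same parity, and let $u$ be a $\ld$-word. The closed conditions $\dim(F_i\cap W_j)\ge r_{ij}(u)$ cut out $\bigcup_{u'\preceq u}K_{u'}$ in $\cB_e$. If $e\in\fg$, they cut out in $\cB_e^G$ the union of the $K_{u'}^\flat$ over the antisymmetric $\ld$-words $u'\preceq u$.
\end{cor}

\begin{proof}
Both sides of \eqref{eq:bal} vanish, so every $\ld$-word is balanced. The closed set in question is the union of the strata $\cB_{u'}$, respectively $\cB_{u'}\cap\cB_e^G$, with $u'\preceq u$. It is therefore also the union of their closures.
\end{proof}

\subsection{Top homology modulo $2$}\label{sec:Br}
Let $X$ again be any conical symplectic resolution, and let $\sigma$ be a symplectic involution commuting with $\tau$. We use coefficients in $\FF_2$. The spaces
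\[
H(L)=H^{2n}_L(X),\qquad H(L^\sigma)=\bigoplus_cH^{2n_c}_{L_c}(X_c)
\]
of cohomology with supports have bases given by the Lagrangian components. The groups with the same supports vanish in lower degrees. The classes of the $\sigma$-stable components form a basis of
\[
\widehat H(L)=H(L)^\sigma/(1+\sigma)H(L),
\]
and the intersection form descends to this quotient.

Let $\Sigma=\mathbb Z/2$ act through $\sigma$, and write $H^*_\Sigma(\mathrm{pt})=\FF_2[s]$ with $\deg s=1$. By the vanishing in lower degrees, $H^{2n}_{\Sigma,L}(X)=H(L)^\sigma$. So an invariant cycle $z$ has an equivariant restriction
\begin{equation}\label{eq:res}
z|_{X_c}\in H^{2n}_{\Sigma,L_c}(X_c)=\bigoplus_{2n_c\le k\le 2n}H^k_{L_c}(X_c)\,s^{2n-k}.
\end{equation}
Let $\Br(z)\in H(L^\sigma)$ be the sum over $c$ of the coefficients of $s^{2n-2n_c}$. We write $[K^\flat]$ for the sum of the classes of the components of $K^\flat$.

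\begin{thm}[Folding in homology]\label{thm:Br}
The map $\Br$ induces an injection $\widehat H(L)\to H(L^\sigma)$ which preserves the intersection forms. For every $\sigma$-stable Lagrangian component $K_Z$,
\begin{equation}\label{eq:tri}
\Br[K_Z]=[K_Z^\flat]+\big(\text{a sum of components with generic points in }\textstyle\bigcup_{Z_1<Z}L_{Z_1}\big).
\end{equation}
\end{thm}

\begin{proof}
The class $(1+\sigma)y$ is the transfer of $y$, so it is killed by $s$. Multiplication by $s$ is injective on $H^*_{\Sigma,L_c}(X_c)$, and hence $\Br$ kills $(1+\sigma)H(L)$.

The class of $K=K_Z$ is supported on $K$, so $\Br[K]$ involves only components contained in $K$. By Lemma~\ref{lem:BB}, such a component either belongs to $K^\flat$ or has its generic point in a lower stratum. To compute the coefficient in the first case, take a general point $x\in L_Z\cap X_c$ of the component. As $K$ is smooth at $x$, there are analytic coordinates at $x$ in which $\sigma$ is linear and $K$ is a linear subspace. Decompose the normal space of $K$ as $\nu^+\oplus\nu^-$, where $\sigma=\pm1$ on $\nu^\pm$. Then $\dim\nu^+=n_c$ and $\dim\nu^-=n-n_c$. Locally, $[K]$ is the equivariant Thom class of $\nu^+\oplus\nu^-$. Its restriction to $X_c$ is the Thom class of $\nu^+$ times the Euler class $s^{2(n-n_c)}$ of $\nu^-$. So the coefficient is $1$, which proves \eqref{eq:tri}. Folds are nonempty by Theorem~\ref{thm:fold}(a), so \eqref{eq:tri} implies injectivity.

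Let $\nu_c$ be the normal bundle of $X_c$. For invariant cycles $y$ and $z$, the localization formula for $\Sigma$ (see \cite{AP93}) reads
\[
\int_Xyz=\sum_c\int_{X_c}\frac{y|_{X_c}\,z|_{X_c}}{\mathrm{eu}(\nu_c)}.
\]
The equivariant Euler class $\mathrm{eu}(\nu_c)$ equals $s^{4(n-n_c)}$ modulo classes of positive degree on $X_c$. By \eqref{eq:res}, every term of the numerator has degree at least $4n_c=\dim_{\mathbb R}X_c$ on $X_c$. So only the lowest terms contribute, and the sum is the intersection number of $\Br(y)$ and $\Br(z)$.
\end{proof}

\subsection{Springer representations of classical type}
We recall Slodowy's construction of the Springer action \cite{Slo80}. Consider the pairs $(x,F_\bullet)$ with $x\in e+\fgl^f$ and $xF_i\subset F_i$. Recording the eigenvalues of $x$ on the $F_i/F_{i-1}$ gives a smooth map to $\CC^N$, which is a trivial $C^\infty$ fiber bundle with fibers $X_\xi$ and $X_0=X$. If $\xi$ has distinct entries, then $x$ determines the flag, so $X_\xi$ is identified with $X_{w\xi}$ for $w\in S_N$. The element $w$ acts on compactly supported cohomology by
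\begin{equation}\label{eq:Slo}
H^*_{\mathrm{cpt}}(X_0)\cong H^*_{\mathrm{cpt}}(X_\xi)=H^*_{\mathrm{cpt}}(X_{w\xi})\cong H^*_{\mathrm{cpt}}(X_0).
\end{equation}
The inclusion $L\subset X$ is a homotopy equivalence, so $H^*_{\mathrm{cpt}}(X)=H^*_L(X)$ by Poincar\'e duality.

Let $\cX$ be the restriction of this family to $\mathfrak s=\{\xi\mid\xi_{N+1-i}=-\xi_i\}$. The involution $\sigma$ acts on each fiber of $\cX$, and $\cX^\sigma\to\mathfrak s$ is the analogous family for $G$. The same recipe defines the action on $H(\cB_e^G)$ of the hyperoctahedral group $\mathcal W\subset S_N$ preserving $\mathfrak s$. In type D, it extends the action of the Weyl group, which has index two in $\mathcal W$.

\begin{thm}[Folding of Springer representations]\label{thm:Spr}
For every nilpotent $e\in\fg$, the map
\[
\Br:\widehat H(\cB_e)\longrightarrow H(\cB_e^G)^{G_e}
\]
is an isomorphism of $\FF_2\mathcal W$-modules which preserves the intersection forms. Its matrix with respect to the bases $\{[K_u]\}$ and $\{[K_u^\flat]\}$, indexed by the antisymmetric balanced $\ld$-words, is unitriangular.
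\end{thm}

\begin{proof}
The centralizer $C\subset G$ of the triple acts on $X$ and commutes with $\sigma$. It preserves each $\cB_u$, so it acts trivially on $H(\cB_e)$. Hence the image of $\Br$ is invariant under $C$, and therefore under $G_e$. By Theorem~\ref{thm:main}, the classes $[K_u^\flat]$ are the orbit sums, so they form a basis of the invariants. Theorem~\ref{thm:Br} now gives everything except equivariance.

The outer isomorphisms in \eqref{eq:Slo} are composites of the Gysin maps
\[
H^*_{\mathrm{cpt}}(X_\xi)\to H^{*+2\dim\mathfrak s}_{\mathrm{cpt}}(\cX)\qquad(\xi\in\mathfrak s)
\]
and their inverses. These Gysin maps also exist in $\Sigma$-equivariant cohomology, where they are isomorphisms by comparison of spectral sequences. They commute with restriction to fixed loci, since $\cX$ and $\cX^\sigma$ are both smooth over $\mathfrak s$ and $\Sigma$ acts trivially on $\mathfrak s$.

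Choose $\xi\in\mathfrak s$ with distinct entries. For $w\in\mathcal W$, the identification $X_\xi=X_{w\xi}$ commutes with $\sigma$. So \eqref{eq:Slo} lifts to $H^*_{\Sigma,\mathrm{cpt}}(X)$, and the restriction map to $H^*_{\mathrm{cpt}}(X^\sigma)[s]$ intertwines the two actions of $w$. Taking the coefficient that defines $\Br$ completes the proof.
\end{proof}

\end{document}
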